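\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Maass lifts generate the function fields of orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $n\geq 2$ and an integer $k>n/2$. We prove that, for all but finitely many even lattices of signature $(2,n)$, the cuspidal Maass lifts of weight $k$ define a birational map of the associated modular variety. We also find the asymptotic degree of the image. It follows that every modular form for the discriminant kernel is a rational function of lifts. In particular, for all large levels, each paramodular form of weight $2$ in the Fricke plus space is a rational function, of explicitly bounded degree, in five Gritsenko lifts of weight $2$. We show by examples that the condition on $k$ cannot be weakened in general.
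\end{abstract}
\maketitle

\section{Introduction and statement of results}

In this paper we show that, with finitely many exceptions, the Maass lifts of one fixed weight generate the function field of an orthogonal modular variety of given dimension.

In 1979 Maass \cite{Ma79} singled out a space of Siegel modular forms of degree $2$ by linear relations between Fourier coefficients. Gritsenko \cite{Gr95} extended his construction to the paramodular group $K(t)$. To a Jacobi cusp form $\phi$ of weight $k$ and index $t$, with coefficients $c(a,b)$, he attached the form
\begin{equation}\label{grit}
\operatorname{Grit}(\phi)(\tau,z,\tau')=\sum_{a,m\geq1}\,\sum_{b\in\Z}\ \sum_{d\mid(a,b,m)}d^{k-1}\,c\left(\frac{am}{d^2},\frac bd\right)e(a\tau+bz+tm\tau'),
\end{equation}
where $e(x):=e^{2\pi ix}$. Both constructions are cases of the theta lift to $O(2,n)$ of Oda \cite{Od77} and Rallis and Schiffmann \cite{RS81}, which Borcherds \cite{Bo98} formulated for arbitrary even lattices.

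Lifts are rare. For fixed $k$ the forms (\ref{grit}) span a space of dimension $O(t)$, while the volume of $K(t)\backslash\HH_2$ grows like $t^2$. For the moduli space of K3 surfaces of degree $2d$ the corresponding orders are $d$ and $d^{10}$. Yet in examples the lifts often produce all other forms. Igusa's four generators of even weight \cite{Ig62} lie in the space of Maass. Kond\=o \cite{Ko02} used lifts of weight $4$ to obtain a birational model of the moduli space of Enriques surfaces with level $2$ structure. Wang and Williams \cite{WW20} found lattices whose ring of modular forms is freely generated by lifts. Poor and Yuen \cite{PY15} wrote the non-lift of weight $2$ and level $277$ as a rational function of ten Gritsenko lifts, and this expression was later used to prove that an abelian surface of conductor $277$ is paramodular \cite{BPPTVY}.

Each of these results rests on computations with a particular lattice. They raise the question of whether lifts of a fixed weight generate the function field in general. We know of no infinite family of lattices for which this has been decided, and here we answer it for all lattices of large discriminant.

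Let $L$ be an even lattice of signature $(2,n)$, with dual $L'$ and discriminant $D_L:=|L'/L|$. Let $\cD$ be the associated Hermitian domain, and let $\Gamma_L$ be the group of isometries of $L$ that preserve $\cD$ and act trivially on $L'/L$. We put
\[
X_L:=\Gamma_L\backslash\cD,\qquad \kappa:=k+1-\frac n2 ,
\]
and write $S_\kappa(\rho_L)$ for the space of cusp forms of weight $\kappa$ for the Weil representation of $L$.

\begin{definition}[Maass map]
The cuspidal Maass space $\cM_k(L)$ is the image of $S_\kappa(\rho_L)$ under the theta lift $f\mapsto F_f$ (see Section \ref{thetasub}). If it is non-zero, and $f_1,\dots,f_m$ is an orthonormal basis of $S_\kappa(\rho_L)$, then we call
\[
\Phi_L:=(F_{f_1}:\dots:F_{f_m}):\ X_L\dashrightarrow\mathbb P^{m-1}
\]
the Maass map of weight $k$. We denote the closure of its image by $Y_L$.
\end{definition}

\begin{theorem}\label{BirTheorem}
Let $n\geq2$ and $k>n/2$ be integers. For all but finitely many isometry classes of even lattices $L$ of signature $(2,n)$, the space $\cM_k(L)$ is non-zero and $\Phi_L:X_L\dashrightarrow Y_L$ is birational. Equivalently, the quotients of elements of $\cM_k(L)$ generate the field $\C(X_L)$.
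\end{theorem}

We do not assume that $L$ is maximal or that it splits a hyperbolic plane. The theorem covers Doi--Naganuma lifts of weight $k\geq 2$, Gritsenko lifts of weight $k\geq2$, and Hermitian Maass lifts of weight $k\geq3$. For the moduli spaces of polarized K3 surfaces it applies to every $k\geq10$.

We deduce it from a more precise statement. Let $\omega$ be the invariant K\"ahler form which represents the bundle of modular forms of weight $1$. Put $\vol(U):=\int_U\omega^n$, and let $\omega_{FS}$ be the Fubini--Study form.

\begin{theorem}\label{DegreeTheorem}
Let $n$ and $k$ be as above and let $0<\eps<1$. If $D_L$ is large in terms of $n$, $k$, and $\eps$, then there is an open set $U\subset X_L$ with $\vol(U)\geq(1-\eps)\vol(X_L)$ on which $\Phi_L$ is defined, is injective, and satisfies
\begin{equation}\label{metric}
(1-\eps)\,k\omega\leq\Phi_L^*\,\omega_{FS}\leq(1+\eps)\,k\omega .
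\end{equation}
Moreover $(1-\eps)^{n+1}k^n\vol(X_L)\leq\deg Y_L\leq k^n\vol(X_L)$.
\end{theorem}

Thus $Y_L$ has asymptotically the largest degree that any system of forms of weight $k$ can give. Next we pass from functions to modular forms. Let $S\Gamma_L\subset\Gamma_L$ be the subgroup of elements of determinant $1$.

\begin{theorem}\label{FormsTheorem}
Let $n$ and $k$ be as above. For all but finitely many $L$ there are lifts $F_0,\dots,F_{n+1}\in\cM_k(L)$ and $F'\in\cM_{k+1}(L)$ with the following properties.
\begin{enumerate}
\item Every modular form of weight $k$ for $\Gamma_L$ is a quotient of two homogeneous polynomials in $F_0,\dots,F_{n+1}$ of degree at most $k^n\vol(X_L)$.
\item Every modular form of integral weight for $\Gamma_L$ is a rational function of $F_0,\dots,F_{n+1},F'$.
\item Every modular form of integral weight for $S\Gamma_L$ is a rational function of these lifts and of the Jacobian of $F_0,\dots,F_n$.
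\end{enumerate}
\end{theorem}

As a special case, an expression of the kind found by Poor and Yuen exists in every large level. Let $K(t)^+$ be the extension of $K(t)$ by the Fricke involution, and put
\[
d(t):=\frac{t^2}{360}\prod_{p\mid t}\left(1+p^{-2}\right).
\]

\begin{theorem}\label{ParaTheorem}
For all sufficiently large $t$, the Gritsenko lifts of weight $2$ map $K(t)^+\backslash\HH_2$ birationally onto a threefold of degree $(1+o(1))\,d(t)$. There are five such lifts with the property that every modular form of weight $2$ for $K(t)^+$ is a quotient of two homogeneous polynomials in them of degree at most $d(t)$.
\end{theorem}

The closest general results known to us are those of Yeung \cite{Ye00,Ye12}, who constructs projective models in towers of coverings from the convergence of Bergman kernels. They concern the full space of cusp forms. We too use convergence of kernels, but only for the local part of the argument. Distant points are separated by arithmetic. At a typical point, the theta kernel is concentrated on the classes in $L'/L$ of the vectors that are short at this point. If the kernels at two points are proportional, then the two sets of short vectors can be matched modulo $L$, and we show that the matching comes from an element of $\Gamma_L$. A count of degrees makes it unnecessary to study the remaining points.

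The proof uses compactness. It gives no numerical bound for the exceptional discriminants, and we do not claim that the bound is independent of $k$. In the last section we show that exceptions occur, and that the condition $k>n/2$ is sharp for $n\equiv3\pmod 8$.

\section{Basic facts about theta lifts and modular varieties}\label{BasicSection}

From now on $n\geq2$ and $k>n/2$ are fixed, so that $\kappa\in\frac12\Z$ and $\kappa\geq\frac32$. We put $N:=n+2$ and regard all lattices as lattices in $V:=\R^N$, with
\[
(x,y):=x_1y_1+x_2y_2-x_3y_3-\dots-x_Ny_N,\qquad q(x):=\tfrac12(x,x).
\]
We write $V=V_+\oplus V_-$ for the corresponding splitting and $|x|$ for the Euclidean norm. Let $G:=O(V)$, with identity component $G^\circ$. It acts on functions by $(g\varphi)(x):=\varphi(g^{-1}x)$.

The cone $\cC:=\{Z\in V\otimes\C:(Z,Z)=0,\ (Z,\bar Z)>0\}$ has two components. Let $\cC^+$ be the one containing $Z_0:=(1,i,0,\dots,0)$. Then $\cD=\cC^+/\C^*$, the group $G^\circ$ acts transitively on $\cD$, and the stabilizer in $G$ of $z_0:=[Z_0]$ is $K:=SO(2)\times O(n)$. We have $(Z,\bar W)\neq0$ for $Z,W\in\cC^+$, and
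\[
\omega=-\frac{i}{2\pi}\,\partial\bar\partial\log(Z,\bar Z).
\]
A modular form of weight $l$ for $\Gamma_L$ is a $\Gamma_L$-invariant holomorphic function on $\cC^+$ which is homogeneous of degree $-l$ and holomorphic at the cusps. The last condition is automatic for $n\geq3$.

\subsection{Theta functions}\label{thetasub}
Write $\tau=u+iv$ and $d\mu:=\frac3\pi v^{-2}du\,dv$. Let $\rho_L$ be the Weil representation of $Mp_2(\Z)$ on $\C[L'/L]$, with orthonormal basis $(\mathfrak e_\lambda)$, as in \cite{Bo98}. For $w\in\frac12\Z$ let $\cH_w$ be the Hilbert space of functions $h:\HH\to\C[L'/L]$ which satisfy
\[
h(\gamma\tau)=\big(j(\tau)/|j(\tau)|\big)^{2w}\rho_L(\gamma,j)\,h(\tau)\qquad\text{for }(\gamma,j)\in Mp_2(\Z)
\]
and are square integrable for $\mu$ on the standard fundamental domain. The Maass operators
\[
R:=iv\partial_u+v\partial_v+\frac w2,\qquad \Lambda:=-iv\partial_u+v\partial_v-\frac w2
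\]
raise and lower the weight by $2$, and satisfy
\begin{equation}\label{comm}
R^*=-\Lambda,\qquad R^*R=\Lambda^*\Lambda+w .
\end{equation}
Since $\kappa\geq1$, the map $f\mapsto v^{\kappa/2}f$ identifies $S_\kappa(\rho_L)$ with the kernel of $\Lambda$ in $\cH_\kappa$. We denote the orthogonal projection onto this kernel by $P$.

The Weil representation of $Mp_2(\R)$ on $L^2(V)$ is unitary and commutes with $G$. Let $\cS_w$ be the space of Schwartz functions that have weight $w$ in this representation and vanish at $0$. For $\varphi\in\cS_w$ define
\[
\varphi(x,\tau):=v^{N/4}e\big(uq(x)\big)\varphi(\sqrt v\,x),\qquad
\Theta_L(\varphi)(\tau):=D_L^{-1/4}\sum_{\lambda\in L'}\varphi(\lambda,\tau)\,\mathfrak e_\lambda .
\]
Then $\Theta_L(\varphi)$ decreases rapidly as $v\to\infty$ and lies in $\cH_w$. The raising and lowering elements of $\mathfrak{sl}_2(\C)$ give maps $R,\Lambda:\cS_w\to\cS_{w\pm2}$. They also satisfy (\ref{comm}), and $\Theta_L$ intertwines them with the Maass operators. In particular
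\begin{equation}\label{PR}
P\,\Theta_L(R\psi)=0\qquad\text{for }\psi\in\cS_{\kappa-2}.
\end{equation}
For $g\in G$ we identify the discriminant groups of $L$ and $g^{-1}L$, so that $\Theta_L(g\varphi)=\Theta_{g^{-1}L}(\varphi)$. If $\gamma\in O(L)$ acts trivially on $L'/L$, then $\Theta_L(\gamma\varphi)=\Theta_L(\varphi)$.

For $Z\in\cC$ put
\[
\varphi_Z(x):=C_0\left(\frac{2(x,Z)}{(Z,\bar Z)}\right)^k\exp\left(\pi(x,x)-4\pi\frac{|(x,Z)|^2}{(Z,\bar Z)}\right),
\]
where $C_0>0$ is chosen so that $\varphi_{Z_0}=C_0(x_1+ix_2)^ke^{-\pi|x|^2}$ has norm $1$. Then $\varphi_Z\in\cS_\kappa$ and $\varphi_{gZ}=g\varphi_Z$. The theta kernel and the theta lift are
\[
\Omega_L(Z):=P\,\Theta_L(\varphi_Z)\in S_\kappa(\rho_L),\qquad F_f(Z):=\langle f,\Omega_L(Z)\rangle .
\]
Holomorphic kernels of this kind go back to Zagier \cite{Za75} and Oda \cite{Od77}. By Theorem 14.3 of \cite{Bo98}, the restriction of $F_f$ to $\cC^+$ is a holomorphic modular form of weight $k$ for $\Gamma_L$. In terms of an orthonormal basis we have
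\begin{equation}\label{kernel}
B_L(Z,W):=\langle\Omega_L(W),\Omega_L(Z)\rangle=\sum_jF_{f_j}(Z)\overline{F_{f_j}(W)} .
\end{equation}
So $\Phi_L$ is defined at $[Z]$ whenever $\Omega_L(Z)\neq0$. Two such points have the same image exactly when their theta kernels are proportional.

\begin{lemma}\label{gap}
For every $L$ and every $\varphi\in\cS_\kappa$ we have
\[
\|\Theta_L(\varphi)-P\,\Theta_L(\varphi)\|^2\leq\tfrac{64}{3}\,\|\Theta_L(\Lambda\varphi)\|^2 .
\]
\end{lemma}

\begin{proof}
We must see that the non-zero spectrum of $\Lambda^*\Lambda$ on $\cH_\kappa$ lies in $[\frac3{64},\infty)$. It agrees with the non-zero spectrum of $R^*R$ on $\cH_{\kappa-2}$. If $\kappa\geq\frac52$, then (\ref{comm}) gives $R^*R\geq\kappa-2\geq\frac12$.

In the two other cases we use that the components of elements of $\cH_w$ are automorphic for a congruence subgroup, with the theta multiplier if $w\notin\Z$. If $\kappa=2$, then $R^*R$ is the Laplacian of weight $0$, whose non-zero spectrum is at least $\frac3{16}$ by Selberg's theorem \cite{Se65}. If $\kappa=\frac32$, then $\Lambda^*\Lambda=\Delta-\frac3{16}$, where $\Delta$ is the Laplacian of weight $\frac32$. On congruence subgroups $\Delta$ has no spectrum in $(\frac3{16},\frac{15}{64})$. This is the known consequence of Selberg's theorem and the Shimura correspondence, which sends the eigenvalue $\frac14+t^2$ to $\frac14+4t^2$; see \cite{Sa84}, and \cite{Wa80} for the correspondence in arbitrary level.
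\end{proof}

\subsection{Degrees and volumes}

\begin{lemma}\label{degree}
Let $\Phi:X_L\dashrightarrow\mathbb P^m$ be a generically finite map given by modular forms of weight $k$, and let $Y$ be the closure of its image. Then $\deg\Phi\cdot\deg Y\leq k^n\vol(X_L)$.
\end{lemma}

\begin{proof}
The forms of weight $1$ define an ample $\Q$-line bundle $\cL$ on the Baily--Borel compactification, and $(\cL^n)=\vol(X_L)$ by \cite{Mu77}. Pass to a resolution on which $\Phi$ is a morphism, and let $H$ be the pullback of the hyperplane class. The given forms have effective $\Q$-divisors in the class $k\cL$, and removing their common part leaves divisors in the class $H$. Hence $k\cL-H$ is effective. Since $\cL$ and $H$ are nef, we get $\deg\Phi\cdot\deg Y=(H^n)\leq k^n(\cL^n)$.
\end{proof}

Put $r=r_L:=D_L^{1/(2N)}$. Then $r^{-1}L$ and $rL'$ have covolume $1$. For $c>0$ let $U_L(c)\subset X_L$ be the open set of points represented by $gz_0$, with $g\in G^\circ$, such that
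\[
|g^{-1}\ell|>c\,r\qquad\text{for all non-zero }\ell\in L .
\]

\begin{lemma}\label{nondiv}
For each $\eps>0$ there is a $c=c(n,\eps)>0$ such that $\vol(U_L(c))\geq(1-\eps)\vol(X_L)$ for all $L$.
\end{lemma}

\begin{proof}
We use the non-divergence theorem of Dani and Margulis in the form given in Section 3 of \cite{EMV}. Let $H\subset SL_N(\R)$ be connected and semisimple without compact factors, and assume that its Lie algebra has trivial centralizer in $\mathfrak{sl}_N(\R)$. Then there is a compact set of lattices of covolume $1$, depending only on $H$ and $\eps$, that has mass at least $1-\eps$ for the invariant probability measure on every closed $H$-orbit.

The group $G^\circ$ satisfies these hypotheses. The orbit of $r^{-1}L$ is closed and has finite volume, because $q$ is rational on $L$. On a compact set of lattices the shortest length is bounded below, and the lemma follows.
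\end{proof}

\section{The theta kernel of a balanced lattice}\label{KernelSection}

We call a sequence of even lattices $L\subset V$ \emph{balanced} if $D_L\to\infty$ and there is a $c>0$ with $|\ell|>c\,r_L$ for all members $L$ and all non-zero $\ell\in L$. By Mahler's criterion, the lattices $r^{-1}L$ and $rL'$ then have bases in a fixed compact subset of $GL_N(\R)$. In this section $L$ runs through a balanced sequence. Limits over $L$ are taken along this sequence, and implied constants may depend on $c$.

\subsection{Norms of theta functions}
For a union $E\subset L'$ of cosets of $L$, let $\Theta_L^E(\varphi)$ be the part of $\Theta_L(\varphi)$ supported on these cosets.

\begin{lemma}\label{norm}
The following hold uniformly for $\varphi$ in a bounded subset of $\cS_w$.
\begin{enumerate}
\item For all $E$ and all $\tau$ with $v\geq\frac12$ we have
\[
\big|\Theta^E_L(\varphi)(\tau)\big|^2=r^{-N}v^{N/2}\sum_{\lambda\in E}|\varphi(\sqrt v\,\lambda)|^2+O\big(r^{-N-1}\big).
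\]
\item We have $\|\Theta_L(\varphi)\|\to\|\varphi\|_{L^2(V)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h:=\sqrt v/r$. For all $h>0$ we have
\begin{equation}\label{riemann}
h^N\sum_{0\neq x\in rL'}(1+h|x|)^{-N-1}\ll1 .
\end{equation}
Indeed, for $h\leq1$ this is a Riemann sum of an integrable function, and for $h\geq1$ it is at most $h^{-1}\sum|x|^{-N-1}$.

Now expand the square, noting that $D_L^{1/2}=r^N$. We obtain a sum over pairs $\lambda,\lambda+\ell$ with $0\neq\lambda\in E$ and $\ell\in L$. The terms with $\ell=0$ give the main term in (1). For the others we use
\[
|\varphi(x)\varphi(x+y)|\ll(1+|x|)^{-N-1}(1+|y|)^{-N-1}.
\]
By (\ref{riemann}) they contribute $\ll\sum_{\ell\neq0}|\ell|^{-N-1}\ll r^{-N-1}$. This proves (1).

For $E=L'$ the main term is bounded independently of $\tau$, again by (\ref{riemann}). For bounded $v$ it is a Riemann sum which tends uniformly to $\|\varphi\|^2$. Since the fundamental domain has measure $1$, this proves (2).
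\end{proof}

\subsection{The holomorphic projection}
Lemma \ref{norm} does not apply directly to $\Omega_L$, because of the projection $P$. We therefore approximate $\Omega_L$ by theta functions, independently of $L$. The vector $\eta$ below is a lowest weight vector in the discrete spectrum of $L^2(V)$, which is well known (see \cite{RS81,Re78}). We construct it explicitly because we need to truncate it.

\begin{proposition}\label{approx}
There are functions $\eta_J\in\cS_\kappa$ and numbers $\eps_J\to0$, depending only on $n$, $k$, and $J\geq1$, with the following properties.
\begin{enumerate}
\item For every balanced sequence and every compact set $\mathcal K\subset G$ we have
\[
\limsup_L\ \sup_{g\in \mathcal K}\big\|\Omega_L(gZ_0)-\Theta_L(g\eta_J)\big\|\leq\eps_J .
\]
\item The $\eta_J$ converge in $L^2(V)$ to a function $\eta\neq0$.
\item The stabilizer of the line $\C\eta$ in $G$ is $K$.
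\end{enumerate}
\end{proposition}

\begin{proof}
The Weil representation of $V$ is the tensor product of those of $V_+$ and $V_-$, and $\varphi_{Z_0}=\phi_0\otimes\psi_0$ with unit vectors $\phi_0$ and $\psi_0$. Here $\phi_0$ has weight $k+1$ and is killed by $\Lambda$, while the Gaussian $\psi_0$ has weight $-n/2$ and is killed by $R$. Let $\phi_j$ and $\psi_j$ be the unit vectors obtained by normalizing $R^j\phi_0$ and $\Lambda^j\psi_0$. By (\ref{comm}) and induction,
\[
R\phi_j=\alpha_j\phi_{j+1},\quad\Lambda\phi_{j+1}=-\alpha_j\phi_j,\quad
\Lambda\psi_j=\beta_j\psi_{j+1},\quad R\psi_{j+1}=-\beta_j\psi_j,
\]
where $\alpha_j^2=(j+1)(j+k+1)$ and $\beta_j^2=(j+1)(j+\frac n2)$.

Put $\xi_j:=\phi_j\otimes\psi_j$ and $\zeta_j:=\phi_j\otimes\psi_{j+1}$. These functions transform under $K$ by the same non-trivial character as $(x_1+ix_2)^k$, so they vanish at $0$. They form orthonormal systems in $\cS_\kappa$ and $\cS_{\kappa-2}$. With $\zeta_{-1}:=0$ we have
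\begin{equation}\label{rec}
\Lambda\xi_j=\beta_j\zeta_j-\alpha_{j-1}\zeta_{j-1},\qquad R\zeta_j=\alpha_j\xi_{j+1}-\beta_j\xi_j .
\end{equation}
Define $c_0:=1$ and $c_{j+1}:=c_j\beta_j/\alpha_j$. Then $c_j^2\asymp(j+1)^{-\kappa}$, so $s:=\sum_jc_j^2$ is finite. From (\ref{PR}) and (\ref{rec}) we obtain
\begin{equation}\label{exact}
P\,\Theta_L(g\xi_j)=c_j\,\Omega_L(gZ_0)\qquad\text{for all }g\in G .
\end{equation}
Now set
\[
\chi_j:=\max\big(0,\min(1,2-j/J)\big),\qquad s_J:=\sum_j\chi_jc_j^2,\qquad
\eta_J:=\frac1{s_J}\sum_j\chi_jc_j\xi_j .
\]
Then $\eta_J\to\eta:=s^{-1}\sum_jc_j\xi_j$, which gives (2). By (\ref{exact}) we have $P\,\Theta_L(g\eta_J)=\Omega_L(gZ_0)$. By (\ref{rec}),
\[
\Lambda\eta_J=\frac1{s_J}\sum_j(\chi_j-\chi_{j+1})\,c_j\beta_j\zeta_j,\qquad\text{so that}\qquad
\|\Lambda\eta_J\|^2\ll J^{1-\kappa}.
\]
Hence Lemma \ref{gap} and Lemma \ref{norm} (2) give (1) with $\eps_J:=5\|\Lambda\eta_J\|$. This tends to $0$ because $\kappa>1$.

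It remains to prove (3). For a Euclidean ball $O\subset V$, the volume of $O\cap gO$ tends to $0$ as $g\to\infty$ in $G$, since the smallest singular value of $g$ does. Therefore $\langle g\eta,\eta\rangle\to0$, and the stabilizer of $\C\eta$ is compact. Being compact, it fixes a positive definite plane. It contains $K$, which fixes no such plane except $V_+$. So it lies in $O(2)\times O(n)$. An element of this group outside $K$ sends $\eta$ to an eigenvector of $SO(2)$ for the inverse character, and thus does not fix $\C\eta$.
\end{proof}

\subsection{The Maass map near $z_0$}

\begin{proposition}\label{local}
We have $\|\Omega_L(Z_0)\|\to\|\eta\|$. There is a neighborhood of $z_0$ in $\cD$ on which $\Phi_L$ is defined and injective for all but finitely many members of the sequence. Moreover $\Phi_L^*\,\omega_{FS}\to k\omega$ at $z_0$.
\end{proposition}

\begin{proof}
By Proposition \ref{approx} and Lemma \ref{norm} (2) we have $\|\Omega_L(gZ_0)\|\to\|\eta\|$, locally uniformly in $g$. By homogeneity this says that
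\begin{equation}\label{limit}
B_L(Z,W)\longrightarrow\|\eta\|^2\left(\frac{2}{(Z,\bar W)}\right)^k
\end{equation}
locally uniformly on the diagonal of $\cC^+\times\cC^+$. The functions $B_L$ are holomorphic in $Z$ and antiholomorphic in $W$, and by the Cauchy--Schwarz inequality they form a normal family. Any limit is determined by its restriction to the diagonal. Hence (\ref{limit}) holds locally uniformly on $\cC^+\times\cC^+$, together with all derivatives. By (\ref{kernel}) we have $\Phi_L^*\,\omega_{FS}=\frac i{2\pi}\partial\bar\partial\log B_L(Z,Z)$, and this tends to $k\omega$.

Since $\cC^+$ spans $V\otimes\C$, we can choose $W_0,\dots,W_n\in\cC^+$ such that the functions $(Z,\bar W_j)/(Z,\bar W_0)$, for $1\leq j\leq n$, are local coordinates at $z_0$. They do not vanish, so their $(-k)$-th powers are local coordinates as well. By (\ref{limit}) these powers are the limits, with derivatives, of the functions $B_L(Z,W_j)/B_L(Z,W_0)$. The latter therefore eventually separate the points of a fixed small ball around $z_0$. They are quotients of lifts, so $\Phi_L$ is injective on this ball.
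\end{proof}

\section{Proof of Theorems \ref{BirTheorem} and \ref{DegreeTheorem}}\label{MainSection}

The main step is to separate points that are far apart. In the language of additive combinatorics, we construct a Freiman homomorphism on a ball in $L'$ and extend it to a linear map.

\begin{proposition}\label{injective}
Let $c>0$. If $D_L$ is large in terms of $n$, $k$, and $c$, then $\Phi_L$ is defined and injective on $U_L(c)$.
\end{proposition}

\begin{proof}
Take any sequence of lattices with $D_L\to\infty$, and a point of $U_L(c)$ for each of them. After replacing $L$ by a translate under $G^\circ$, this point is $z_0$ and the sequence is balanced. So Proposition \ref{local} shows that $\Omega_L$ has no zero above $U_L(c)$ once $D_L$ is large.

Suppose that injectivity fails for a sequence with $D_L\to\infty$. We may assume that the two points with the same image are represented by $z_0$ and $gz_0$, where $g=g_L\in G^\circ$. Both $(L)$ and $(g^{-1}L)$ are then balanced, and
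\begin{equation}\label{prop}
\Omega_L(Z_0)=a\,\Omega_L(gZ_0)
\end{equation}
with $a=a_L\in\C$. Proposition \ref{local}, applied to both sequences, gives $|a|\to1$. All statements below hold for $D_L$ large enough.

\medskip\noindent
\emph{Step 1: Matching short vectors.} Let $\mathcal B:=\{\tau:|u|\leq\frac12,\ 1\leq v\leq2\}$, which lies in the fundamental domain. We fix $J$ so large that
\[
\eps_J<\theta:=\frac{\sqrt I}{20},\qquad\text{where } I:=\mu(\mathcal B)\,\|\eta_J\|^2 .
\]
The function
\[
M(x):=\int_{\mathcal B}v^{N/2}\,|\eta_J(\sqrt v\,x)|^2\,d\mu
\]
is a non-negative Schwartz function with integral $I$. Fix $\varrho$ with $\int_{|x|>\varrho}M(x)\,dx<\theta^2$. Let $E$ be the union of those cosets in $L'/L$ which contain no vector $\lambda$ with $|g^{-1}\lambda|\leq\varrho$. By Lemma \ref{norm} (1) for the lattices $g^{-1}L$,
\[
\int_{\mathcal B}\big|\Theta_L^E(g\eta_J)\big|^2d\mu\leq r^{-N}\sum_{\substack{x\in g^{-1}L'\\|x|>\varrho}}M(x)+o(1)\leq\theta^2 .
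\]
Proposition \ref{approx} (1), applied to both sequences with $\mathcal K=\{1\}$, shows with (\ref{prop}) that
\[
\|\Theta_L(\eta_J)-a\,\Theta_L(g\eta_J)\|\leq3\theta .
\]
As $|a|\leq2$, it follows that $\int_{\mathcal B}|\Theta_L^E(\eta_J)|^2d\mu\leq25\,\theta^2=I/16$. Lemma \ref{norm} (1) now gives
\begin{equation}\label{small}
r^{-N}\sum_{\lambda\in E}M(\lambda)\leq\frac I8 .
\end{equation}

For $|y|\leq1$ we have $r^{-N}\sum_{\lambda\in L'}|M(\lambda+y)-M(\lambda)|\ll|y|$. Fix $\delta>0$, independent of $L$, such that the left hand side is at most $I/8$ for $|y|\leq\delta$. Let $y\in L'$ with $|y|\leq\delta$. By (\ref{small}), the vectors $\lambda$ with $\lambda\in E$ or $\lambda+y\in E$ contribute at most $3I/8$ to $r^{-N}\sum_{\lambda\in L'}M(\lambda)$. The full sum tends to $I$. So there is a $\lambda\in L'$ such that neither $\lambda$ nor $\lambda+y$ lies in $E$. Subtracting suitable representatives of their cosets, we obtain a vector $\sigma(y)$ with
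\begin{equation}\label{sigma}
\sigma(y)\in y+L,\qquad|g^{-1}\sigma(y)|\leq2\varrho .
\end{equation}

\medskip\noindent
\emph{Step 2: The matching is an isometry.} Since $(g^{-1}L)$ is balanced, every non-zero $\ell\in L$ satisfies $|g^{-1}\ell|>6\varrho$. Hence (\ref{sigma}) determines $\sigma(y)$, and
\[
\sigma(y+y')=\sigma(y)+\sigma(y')\qquad\text{if }|y|,\ |y'|,\ |y+y'|\leq\delta .
\]
Choose a basis $b_1,\dots,b_N$ of $L'$ such that $(rb_1,\dots,rb_N)$ lies in a fixed compact subset of $GL_N(\R)$. Let $\gamma$ be the linear map with $\gamma b_j=\sigma(b_j)$. For $m_j:=\lfloor\delta/|b_j|\rfloor$ we have $m_j\gg r$ and $\sigma(m_jb_j)=m_j\gamma b_j$. So (\ref{sigma}) improves to
\begin{equation}\label{short}
|g^{-1}\gamma b_j|\leq\frac{2\varrho}{m_j}\ll\frac1r .
\end{equation}
Consider the numbers
\[
(\gamma b_j,\gamma b_l)-(b_j,b_l)=(g^{-1}\gamma b_j,\,g^{-1}\gamma b_l)-(b_j,b_l).
\]
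The left hand side is an integer, because $\gamma b_j\in b_j+L$. The right hand side is $O(r^{-2})$ by (\ref{short}). Hence both vanish, and $\gamma\in G$. Since $\gamma L'\subset L'$ and $\det\gamma=\pm1$, the map $\gamma$ preserves $L'$ and $L$. By construction it acts trivially on $L'/L$. By (\ref{short}) the elements $g^{-1}\gamma$ stay in a compact subset of $G$.

\medskip\noindent
\emph{Step 3: The two points coincide.} Put $p_L:=\gamma^{-1}g$. After passing to a subsequence, $p_L\to p\in G$ and $a_L\to a_\infty$. As $\gamma$ acts trivially on $L'/L$, equation (\ref{prop}) becomes $\Omega_L(Z_0)=a_L\Omega_L(p_LZ_0)$. By Proposition \ref{approx} (1) and Lemma \ref{norm} (2) we obtain, for every $J'$,
\[
\|\eta_{J'}-a_\infty\,p\,\eta_{J'}\|=\lim_L\big\|\Theta_L(\eta_{J'}-a_L\,p_L\eta_{J'})\big\|\leq2\eps_{J'} .
\]
Thus $\eta=a_\infty\,p\,\eta$, and $p\in K$ by Proposition \ref{approx} (3). It follows that $p_L$ eventually preserves $\cC^+$. Then so does $\gamma$, which means that $\gamma\in\Gamma_L$. Moreover $p_Lz_0\to z_0$ and $\Phi_L(p_Lz_0)=\Phi_L(z_0)$. Proposition \ref{local} forces $p_Lz_0=z_0$, that is, $gz_0=\gamma z_0$. So the two points agree in $X_L$, contrary to our assumption.
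\end{proof}

\begin{proof}[Proof of Theorem \ref{DegreeTheorem}]
Take $U:=U_L(c)$ with $c$ as in Lemma \ref{nondiv}. By Proposition \ref{injective}, the map $\Phi_L$ is defined and injective on $U$ for large $D_L$. If (\ref{metric}) failed at some point of $U$ for a sequence with $D_L\to\infty$, then moving these points to $z_0$ would give a balanced sequence which violates Proposition \ref{local}. So (\ref{metric}) holds, and in particular $\dim Y_L=n$. Since $\Phi_L$ is injective on $U$, Wirtinger's formula gives
\[
\deg Y_L=\int_{Y_L}\omega_{FS}^n\geq\int_U\Phi_L^*\,\omega_{FS}^n\geq(1-\eps)^{n+1}k^n\vol(X_L).
\]
The upper bound is contained in Lemma \ref{degree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{BirTheorem}]
Choose $\eps$ with $(1-\eps)^{n+1}>\frac12$. For large $D_L$, Theorem \ref{DegreeTheorem} and Lemma \ref{degree} give
\[
\deg\Phi_L\leq\frac{k^n\vol(X_L)}{\deg Y_L}<2 .
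\]
So $\Phi_L$ is birational onto $Y_L$. Only finitely many classes of lattices of rank $N$ have bounded discriminant, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{FormsTheorem}}\label{FormsSection}

Assume that the conclusion of Theorem \ref{BirTheorem} holds for $L$ in the weights $k$ and $k+1$. Choose non-zero lifts $F_0\in\cM_k(L)$ and $F'\in\cM_{k+1}(L)$. We can then choose $F_1,\dots,F_n\in\cM_k(L)$ such that the $x_j:=F_j/F_0$ form a transcendence basis of $\C(X_L)$. Write $x=(x_1,\dots,x_n)$. By the primitive element theorem there is a lift $F_{n+1}\in\cM_k(L)$ such that $x_{n+1}:=F_{n+1}/F_0$ generates $\C(X_L)$ over $\C(x)$.

We prove (1) by Kronecker's device of perturbing the primitive element. Let $F$ have weight $k$, and put $y:=F/F_0$. Consider
\[
\operatorname{Norm}_{\C(X_L)/\C(x)}(T-x_{n+1}-sy)\in\C(x)[s,T],
\]
which is monic in $T$. Multiplying it by the least common denominator $A(x)$ of its coefficients gives a polynomial $Q(s;x,T)$ with
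\begin{equation}\label{kron}
Q(s;x,x_{n+1}+sy)=0 .
\end{equation}
For all but finitely many $s\in\C$ the element $x_{n+1}+sy$ is primitive, and no prime factor of $A$ divides $Q(s;x,T)$. For such $s$ the polynomial $Q(s;x,T)$ is irreducible in $\C[x,T]$ by Gauss's lemma. It is then the affine equation of the image of $(F_0:\dots:F_n:F_{n+1}+sF)$. By Lemma \ref{degree}, the total degree $d$ of $Q$ in $(x,T)$ is therefore at most $k^n\vol(X_L)$.

As $Q(0;x,T)/A(x)$ is the minimal polynomial of $x_{n+1}$, we have $\partial_TQ(0;x,x_{n+1})\neq0$. Differentiating (\ref{kron}) at $s=0$ yields
\[
F=-\frac{F_0^{\,d}\ \partial_sQ(0;x,x_{n+1})}{F_0^{\,d-1}\ \partial_TQ(0;x,x_{n+1})} .
\]
The numerator and the denominator are homogeneous polynomials in $F_0,\dots,F_{n+1}$ of degrees $d$ and $d-1$. This proves (1).

If $F$ has weight $l$, then $F\cdot(F_0/F')^l$ lies in $\C(X_L)$. This proves (2).

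For (3), let $\varpi$ be the holomorphic volume form $dZ_1\wedge\dots\wedge dZ_N/d(Z,Z)$ on $\cC^+$. It is homogeneous of degree $n$ and transforms under $\Gamma_L$ by $\det$. The Jacobian $\mathcal J$ is defined by
\[
dF_0\wedge\dots\wedge dF_n=\mathcal J\,\varpi .
\]
It is a modular form of weight $(n+1)k+n$ with character $\det$, and it is non-zero because $x_1,\dots,x_n$ are algebraically independent. A modular form for $S\Gamma_L$ is a sum $F^++F^-$ of forms for $\Gamma_L$ with characters $1$ and $\det$. Applying (2) to $F^+$ and $\mathcal JF^-$ completes the proof. \qed

\section{Paramodular forms}\label{ParaSection}

In this last section we prove Theorem \ref{ParaTheorem} and give lattices for which the conclusion of Theorem \ref{BirTheorem} fails. Let $L_t:=II_{1,1}\oplus II_{1,1}\oplus\langle-2t\rangle$, where $II_{1,1}$ is the hyperbolic plane and $t>1$. Then $n=3$ and $D_{L_t}=2t$.

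\begin{proof}[Proof of Theorem \ref{ParaTheorem}]
Under the identification of $\cD$ with $\HH_2$, the groups $S\Gamma_{L_t}$ and $\Gamma_{L_t}$ act as $K(t)$ and $K(t)^+$, and their modular forms of even weight correspond \cite{GH98}. The theta decomposition identifies $S_{k-1/2}(\rho_{L_t})$ with the space of Jacobi cusp forms of weight $k$ and index $t$ (see Section 5 of \cite{EZ85}). By the Fourier expansion in Theorem 14.3 of \cite{Bo98}, the lift $F_f$ is a constant multiple of (\ref{grit}). Finally, the volume computation in \cite{GHS07} gives
\[
\vol\big(K(t)\backslash\HH_2\big)=\frac{t^2}{1440}\prod_{p\mid t}\left(1+p^{-2}\right).
\]
The volume of $X_{L_t}$ is half of this, so $2^3\vol(X_{L_t})=d(t)$. Now apply Theorems \ref{BirTheorem}, \ref{DegreeTheorem}, and \ref{FormsTheorem} with $k=2$.
\end{proof}

\noindent\emph{Two remarks.}

\noindent 1) The Fricke involution fixes every quotient of Gritsenko lifts of equal weight. So $K(t)^+$ cannot be replaced by $K(t)$ in the first assertion of Theorem \ref{ParaTheorem}.

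\noindent 2) Theorem \ref{FormsTheorem} (3) supplies what is missing. For large $t$, every modular form for $K(t)$ is a rational function of five lifts of weight $2$, one lift of weight $3$, and one Jacobian of weight $11$.

\medskip
Exceptional lattices do occur, since there are no non-zero Jacobi cusp forms of weight $2$ and index less than $37$ \cite{EZ85}. If the weight is too small, then there can be infinitely many of them.

\begin{proposition}
Let $n\equiv3\pmod8$ and $k\leq n/2$. Then $\cM_k(L)=0$ for infinitely many even lattices $L$ of signature $(2,n)$.
\end{proposition}

\begin{proof}
Take $L:=L_t\oplus E_8(-1)^{(n-3)/8}$, so that $\rho_L=\rho_{L_t}$. Since $n$ is odd, we have $\kappa\leq\frac12$. If $\kappa<0$, then there are no non-zero holomorphic forms of weight $\kappa$. If $\kappa=\frac12$, then $S_\kappa(\rho_L)$ is a space of Jacobi forms of weight $1$ and index $t$, and this vanishes by a theorem of Skoruppa (Theorem 5.7 of \cite{EZ85}).
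\end{proof}

\end{document}
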